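# Approximating Cluster Editing for Temporal Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Communities in networks change over time, and a good clustering should fit every snapshot while changing little between snapshots. We study two formulations of this task. In both, we receive a sequence of graphs on one vertex set, called *layers*, and edit each layer into a disjoint union of cliques. Temporal Cluster Editing allows $k$ edits per layer and lets $d$ vertices change clusters between consecutive layers. Chen, Molter, Sorge, and Suchý showed that it is W[1]-hard for $k$ even if $d=3$. We give a polynomial-time algorithm that meets all budgets up to constant factors, for any number of layers. Temporal Correlation Clustering minimizes the number of edits plus $\lambda$ times the number of cluster changes. Known methods give a logarithmic approximation ratio. We obtain a ratio strictly below $2$, and a simple $20$-competitive online algorithm. We also settle the parameter combination left open by Chen et al.: Temporal Cluster Editing is W[1]-hard for $k$ already with two layers.

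## 1 Introduction

Cluster Editing, also called Correlation Clustering, asks for the fewest edge insertions and deletions that turn a graph into a *cluster graph*, that is, a disjoint union of cliques. It is APX-hard [9] and has had constant-factor approximations since the work of Bansal, Blum, and Chawla [6]. A recent preprint reaches a ratio just below $4/3$ [4].

Many networks come as a *temporal graph*, a sequence $G_1,\dots,G_\ell$ of layers on a common set $V$ of $n\ge2$ vertices. Tantipathananandh and Berger-Wolf [23] proposed to cluster such data by paying both for edits and for vertices that change clusters. Chen et al. [10] asked where algorithmic tractability can be found in this model. They identified an obstacle: an edit in one layer may be needed only because of a layer far in the future.

We show that this non-locality costs only a constant factor. This holds when every layer has its own budget, when the total cost is minimized, and even when the future is unknown. Table 1 gives an overview.

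**Temporal Cluster Editing (TCE).** A *node* $v_t$ is the copy of vertex $v$ in layer $t$, and $U$ is the set of all nodes. A *labeling* $f$ gives each node a label. The nodes of a layer that share a label form a cluster. Let $\mathrm{ed}_t(f)$ be the number of edits that turn $G_t$ into the corresponding cluster graph. Let $\mathrm{mv}_t(f)$ be the number of *moves*, that is, of vertices $v$ with $f(v_t)\ne f(v_{t+1})$.

> **Temporal Cluster Editing**
> **Input:** A temporal graph and integers $k,d$.
> **Question:** Is there a labeling $f$ with $\mathrm{ed}_t(f)\le k$ and $\mathrm{mv}_t(f)\le d$ for all $t$?

Approximating each layer separately gives $O(k)$ edits but only guarantees $O(k+d)$ moves. This says little about slowly evolving clusterings of noisy data, where $d$ is much smaller than $k$. We achieve $O(k)$ edits and $O(d)$ moves in every layer. The algorithm rounds a metric linear program. Each move may be placed anywhere in a certain time window, and a packing lemma shows that the moves can be spread out within the budgets.

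**Temporal Correlation Clustering (TCC).** The second problem is the objective of [23], with equal prices for insertions and deletions.

> **Temporal Correlation Clustering**
> **Input:** A temporal graph and a rational number $\lambda>0$.
> **Task:** Find a labeling $f$ minimizing $\sum_t\mathrm{ed}_t(f)+\lambda\sum_t\mathrm{mv}_t(f)$.

Joining $v_t$ to $v_{t+1}$ by an edge of weight $\lambda$ makes this an instance of correlation clustering on general graphs. That yields the ratio $O(\log(n\ell))$ [9, 13], the best earlier guarantee of which we are aware.

We obtain the ratio $2-10^{-9}$. The small improvement over $2$ separates TCC from its multi-layer analogue, which is as hard to approximate as Vertex Cover (Remark 1). Chen et al. found the multi-layer problem to be the easier one for the parameter $k+d$. For approximation the order is reversed, assuming the Unique Games Conjecture.

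The running time of this algorithm is a polynomial of very large degree. Our online algorithm, in contrast, consists of two elementary rules.

| Problem | Previously | This paper |
|---|---|---|
| TCE, polynomial time | $O(k)$ edits, $O(k+d)$ moves | $175k$ edits, $850d$ moves (Theorem 1) |
| TCC, offline | ratio $O(\log(n\ell))$ | ratio $2-10^{-9}$ (Theorem 2) |
| TCC, online | no bound known to us | $20$-competitive (Theorem 3) |
| TCE, parameter $(k,\ell)$ | open in [10] | W[1]-hard for $\ell=2$ (Proposition 1) |

*Table 1: Overview of the results.*

**Related Work.** Constant factors are known for an earlier community model in which each layer comes split into groups and each group is labeled as a whole [22]. They are also known for facility location in evolving metrics [2], where the facilities supply a fixed set of labels. Multilayer correlation clustering [21] seeks one clustering for all layers. Dynamic algorithms [8] approximate each snapshot with small update time. Online algorithms have been studied for arriving vertices [20] and for moving cluster centers [11]. Luo et al. [19] proved W[1]-hardness in $k$ for editing a graph so that it ends up close to a fixed clustering. Proposition 1 is a close relative of their result.

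We use several known ideas.

- The metric relaxation is that of [9], and our firm nodes resemble the atoms used in preclustering [12].
- Section 4 extends the cluster LP of Cao et al. [7] over time; see also [15]. The static solvers do not apply, because the time-expanded graph is not complete. Our solver uses shifting [5] and exhaustive sampling [3].
- Exponential clocks are a form of Kleinberg–Tardos rounding [18], used for switching costs in [2].
- The online algorithm combines pivoting [1] with coin flips as in page migration [24]. Its potential weights the two halves of van Dongen's distance [14].

## 2 Basic Observations and Two Layers

We write $N_t[v]$ for the closed neighborhood of $v$ in $G_t$, and $\oplus$ for symmetric difference. The bracket $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise, and $y^+=\max(y,0)$. *Step* $t$ leads from layer $t$ to layer $t+1$. An interval $[i,j]$ of layers has the steps $i,\dots,j-1$ and the *interior* layers $i+1,\dots,j-1$.

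Chen et al. state TCE differently. They mark at most $d$ vertices per step and require that the two cluster graphs agree on the unmarked vertices. The formulations are equivalent. Given a labeling, mark the vertices that move. Given the marks, proceed layer by layer: a cluster inherits the previous label of its unmarked vertices, or gets a fresh label if it has none.

For two fixed clusterings, the least number of moves is $n$ minus the maximum weight of a matching between their clusters. Here a pair of clusters weighs the size of its intersection.

**Proposition 1.** *TCE is W[1]-hard with respect to $k$, even if $\ell=2$.*

*Proof.* We reduce from Clique. Let $G^*$ be the graph. We may assume that the desired clique size is $h=2w+1\ge3$. Put $k=2hw^2$.

For each edge $e=ab$ of $G^*$, create two *partners* $e_a,e_b$. For each vertex $a$ of $G^*$, create a set $W_a$ of size $w$ and sets $X_a,Y_a$ of size $2k+1$. Finally, create a set $Z$ that is larger than all of these together. Both layers are cluster graphs.

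- Layer 1 has the clusters $\{e_a,e_b\}$, $W_a\cup X_a$, and $Z\cup\bigcup_aY_a$.
- Layer 2 has the clusters $L_a=W_a\cup Y_a\cup\{e_a:e\ni a\}$ and $Z\cup\bigcup_aX_a$.

Choose $d$ so that the matching must have weight at least $|Z|+w|V(G^*)|+hw$.

Suppose that $G^*$ has a clique of size $h$. For each of its vertices $a$, collect in layer 1 the $2w$ vertices $e_a$ with $e$ in the clique, and match this cluster to $L_a$. This takes $\binom h2+h\binom{2w}2=k$ edits. Match every other $L_a$ to $W_a\cup X_a$, and match the two clusters containing $Z$. The weight is as required.

Conversely, consider a solution. Every vertex of a changed cluster is incident with an edit, so only the clusters of size two can change. A maximum matching pairs the two clusters containing $Z$. Let $S$ be the set of those $a$ for which $L_a$ is matched to a cluster $C_a$ with $s_a:=|C_a\cap L_a|>w$. Then $\sum_{a\in S}(s_a-w)\ge hw$.

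Call the vertices of the sets $C_a\cap L_a$ *used*. There are $\binom{s_a}2$ insertions inside $C_a\cap L_a$. Two used partners lie in different clusters and cost one deletion. A used vertex in $C_a$ with an unused partner costs a further edit: either their edge is deleted, or the partner is joined to another used vertex of $C_a$. If there are $u$ used vertices with an unused partner, we get
$$k\ \ge\ \frac u2+\sum_{a\in S}\frac{s_a^2}2\ \ge\ 2w\sum_{a\in S}(s_a-w)\ \ge\ k .$$
The middle inequality is tight only if $u=0$ and every $s_a$ equals $2w$. Hence $|S|=h$, and each $a\in S$ has $h-1$ neighbors in $S$. ∎

**Remark 1.** The multi-layer model of [10] marks a single vertex set $D$, outside of which all layers must agree. Consider minimizing the number of edits plus $\lambda|D|$. Given a graph, take one empty layer and, for each edge, a layer containing only that edge. Put $\lambda=1/(2n)$. The optimum is at most $1/2$, so a solution within a factor $2-\varepsilon$ makes no edit. Without edits, $D$ is feasible exactly if it is a vertex cover. Thus no ratio $2-\varepsilon$ is possible under the Unique Games Conjecture, unless P = NP [17].

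## 3 Temporal Cluster Editing (TCE)

In this section we approximate all budgets at once. The budgets may differ from layer to layer.

**Theorem 1.** *Given a temporal graph and nonnegative integers $k_t$ and $d_t$, one can in deterministic polynomial time either*

- *conclude that no labeling has $\mathrm{ed}_t\le k_t$ and $\mathrm{mv}_t\le d_t$ for all $t$, or*
- *find a labeling with $\mathrm{ed}_t\le175k_t$ and $\mathrm{mv}_t\le850d_t$ for all $t$.*

Let $\rho$ be a pseudometric on $U$ with values in $[0,1]$. The *price* of a pair $\{u,v\}$ in layer $t$ is $\rho(u_t,v_t)$ if the pair is an edge, and $1-\rho(u_t,v_t)$ otherwise. Let $\mathrm{ed}_t(\rho)$ be the total price in layer $t$, and let $\mathrm{mv}_t(\rho)=\sum_v\rho(v_t,v_{t+1})$. Every labeling defines a $0/1$-valued pseudometric with the same values of $\mathrm{ed}_t$ and $\mathrm{mv}_t$. Linear programming therefore either refutes the budgets or finds a pseudometric that meets them.

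We now round an arbitrary $\rho$. Put $r=1/25$. A pair is *costly* in a layer if its price there is at least $r$. Let $\kappa_t$ be the number of costly pairs in layer $t$, and let $\kappa(v_t)$ be the number of those containing $v$.

**Definition 1 (Firm Node).** The *core* and the *halo* of a node $a$ in layer $t$ are
$$Q(a)=\{w\in V:\rho(a,w_t)\le r\},\qquad H(a)=\{w\in V:\rho(a,w_t)\le17r\}.$$
The node is *firm* if $|H(a)|\le\frac43|Q(a)|$.

**Lemma 1.**

1. *If $a$ is not firm, then $|Q(a)|\le3\kappa(a)$ and $|H(a)|\le4\kappa(a)$.*
2. *Two firm nodes of one layer that are within distance $16r$ are within distance $2r$.*

*Proof.* Every vertex of $H(a)\setminus Q(a)$ forms a costly pair with the vertex of $a$, because $17r\le1-r$. This gives (1). In (2), both halos contain both cores. If the cores were disjoint, the node with the smaller core would not be firm. ∎

In each layer, choose an inclusion-maximal set of firm nodes with pairwise distances greater than $2r$. We call them *anchors*. By Lemma 1, the anchors of a layer are more than $16r$ apart. Each firm node is within $2r$ of exactly one anchor of its layer, *its anchor*. Two firm nodes of a layer within distance $r$ have the same anchor.

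Two anchors are *close* if their distance is at most $6r$. An anchor is close to at most one anchor of each layer. *Link* two close anchors of different layers if no anchor in a layer strictly between them is close to either one. Each anchor has at most one link to an earlier layer and at most one to a later layer. The anchors thus form paths, which we call *threads*.

Threads will serve as labels. The thread of a firm node is the thread of its anchor. The *position* of a thread in layer $t$ is its last anchor in a layer $\le t$, or its first anchor if there is no such anchor.

The next definition describes when a vertex can afford a move.

**Definition 2 (Busy Interval).** A *trip* of a vertex $w$ is a pair $(w,[i,j])$ with $\rho(w_i,w_j)>r$. An anchor $a$ in a layer $\tau\in I$ is *shaken in* $I$ if at least a third of the vertices of $Q(a)$ have a trip inside $I$ that starts or ends at $\tau$. An interval $I$ is *busy for* $v$ if

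- $v$ has a trip inside $I$, or
- some anchor $a$ in a layer $\tau\in I$ with $\rho(a,v_\tau)\le12r$ is shaken in $I$.

Otherwise $I$ is *calm for* $v$.

Single layers are calm, and subintervals of calm intervals are calm. We first show that a vertex can keep its label during a calm interval.

**Lemma 2.** *Let $I$ be calm for $v$, and let $v_s$ be firm for some $s\in I$. Then all firm nodes $v_t$ with $t\in I$ have the same thread. For every $t\in I$, the node $v_t$ is within $12r$ of the position of this thread in layer $t$.*

*Proof.* Let $a$ be the anchor of $v_s$. Then $\rho(a,v_t)\le3r$ for all $t\in I$. Let $\mathcal A$ be the set of anchors $b$ in layers $\tau\in I$ with $\rho(b,v_\tau)\le12r$. It contains the anchor of every firm $v_t$ with $t\in I$.

We claim that $\rho(a,b)\le3r$ for all $b\in\mathcal A$. Let $\tau$ be the layer of $b$. Let $Q^\circ(b)$ consist of those $w\in Q(b)$ with $\rho(w_\tau,w_t)\le r$ for all $t\in I$, and define $Q^\circ(a)$ likewise. Neither anchor is shaken, so each of these sets contains more than two thirds of its core.

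Since $\rho(a,b)\le15r$, every $w\in Q^\circ(b)$ satisfies $\rho(a,w_s)\le17r$. Thus $Q^\circ(b)\subseteq H(a)$, and symmetrically $Q^\circ(a)\subseteq H(b)$. If the two sets were disjoint, the anchor with the smaller core would not be firm. A common vertex gives $\rho(a,b)\le3r$, as claimed.

So the members of $\mathcal A$ are pairwise close, and each is within $6r$ of every $v_t$ with $t\in I$. Consequently, any anchor in a layer of $I$ that is close to a member of $\mathcal A$ belongs to $\mathcal A$. Hence successive members of $\mathcal A$ are linked, and the adjacent anchors of their thread, if any, lie outside $I$. In each layer of $I$, the position of the thread is therefore a member of $\mathcal A$ or the predecessor of its first member. Both are within $12r$ of $v_t$. ∎

Many vertices may be busy because of the same trips. The next lemma bounds this reuse. A family of pairs (vertex, interval) is *independent* if the intervals paired with the same vertex share no step.

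**Lemma 3 (Packing).** *Let $\mathcal B$ be an independent family of pairs $(v,I)$ with $I$ busy for $v$. Then there is an independent family of at least $|\mathcal B|/17$ trips with the following property. For each of its trips $(w,J)$, there is a pair $(v,I)\in\mathcal B$ such that $J\subseteq I$ and $Q(w_t)\subseteq H(v_t)$ for all interior layers $t$ of $J$.*

*Proof.* Let $\mathcal B_0$ contain the pairs $(v,I)$ in which $v$ has a trip inside $I$. One such trip per pair gives a suitable family of size $|\mathcal B_0|$.

For each other pair, fix a shaken anchor $a$ in a layer $\tau$, as in Definition 2. Put the pair into $\mathcal B_1$ if at least $|Q(a)|/6$ vertices of $Q(a)$ have a trip inside $I$ starting at $\tau$. Otherwise put it into $\mathcal B_2$; then at least as many have a trip ending at $\tau$. We construct a suitable family of size at least $|\mathcal B_1|/8$. Reversing time gives one of size at least $|\mathcal B_2|/8$, and the largest of the three families proves the lemma.

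To each pair in $\mathcal B_1$, attach the shortest trip $(w,[\tau,j])$ of each of the vertices $w$ just counted. For $\tau\le t<j$ we have $\rho(w_\tau,w_t)\le r$. Hence $\rho(w_t,v_t)\le r+r+12r+r=15r$, which gives $Q(w_t)\subseteq H(v_t)$.

Repeat the following until no pair remains. Take a remaining pair with the largest $\tau$, say with anchor $a$, and keep its trips. Discard every remaining pair that has a trip sharing a step with a kept trip of the same vertex. This includes the chosen pair. The kept trips are independent.

Suppose that $(v',I')$, with anchor $a'$ in layer $\tau'\le\tau$, is discarded because of its trip $(w,[\tau',j'])$. Then $\tau<j'$. So $I'$ contains step $\tau$, and $\rho(w_{\tau'},w_\tau)\le r$. It follows that $\rho(a,a')\le3r$ and $\rho(a,v'_\tau)\le3r+12r+r$. Thus $v'\in H(a)$.

By independence, each $v'$ has at most one interval containing step $\tau$. The iteration therefore discards at most $\frac43|Q(a)|$ pairs and keeps at least $|Q(a)|/6$ trips. ∎

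We can now describe the labeling. The *gaps* of $v$ are the intervals between consecutive members of $\{1,\ell\}\cup\{t:v_t\text{ is firm}\}$.

**Window Rule.** Label every firm node with its thread. Then treat each gap $[s,t]$ of each vertex $v$ as follows.

1. If the gap is calm and has a firm end, label all its nodes with the thread of that end.
2. If the gap is busy and $v_t$ is firm, its *entry window* is the shortest busy interval $[t',t]$. Choose a step of this window. Label the nodes of the gap after that step with the thread of $v_t$.
3. If the gap is busy and $v_s$ is firm, its *exit window* is the shortest busy interval $[s,s']$. Choose a step of this window. Label the still unlabeled nodes of the gap before that step with the thread of $v_s$.

All remaining nodes of $v$ get a label private to $v$.

By Lemma 2, the first case is well defined. A vertex moves only at the steps chosen for its windows.

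**Lemma 4.** *For every choice of steps, the Window Rule gives a labeling $f$ with $\mathrm{ed}_t(f)\le7\kappa_t$ for all $t$.*

*Proof.* A node labeled with a thread lies in a calm interval together with a firm node of the same vertex and thread. This uses the minimality of the windows. By Lemma 2, any two nodes of a layer with the same label are within $24r=1-r$. So every inserted pair is costly.

A deleted edge that is not costly has length less than $r$. One of its endpoints is then not firm, and the other lies in the core of that endpoint. By Lemma 1, there are at most $3\sum_v\kappa(v_t)=6\kappa_t$ such edges. ∎

*Proof of Theorem 1.* Let $\rho$ meet the budgets. Lemma 4 gives $\mathrm{ed}_t(f)\le7\,\mathrm{ed}_t(\rho)/r\le175k_t$. It remains to choose the steps.

Take any set of windows, and let $S$ be the set of their steps. Its entry windows form an independent family, and so do its exit windows. By the triangle inequality, an independent family of trips using only steps in $S$ has at most $25\sum_{t\in S}\mathrm{mv}_t(\rho)$ members. By Lemma 3, the number of windows in the set is at most
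$$2\cdot17\cdot25\sum_{t\in S}\mathrm{mv}_t(\rho)\ \le\ \sum_{t\in S}850d_t .$$
By Hall's theorem, we can assign each window one of its steps so that step $t$ is used at most $850d_t$ times. A maximum-flow computation finds the assignment. ∎

## 4 Temporal Correlation Clustering (TCC)

We now minimize the total cost. Let OPT denote its minimum.

**Theorem 2.** *TCC has a deterministic polynomial-time $(2-10^{-9})$-approximation.*

We first compute a fractional solution whose components are entire cluster histories. We then round it in two ways and return the better result.

A *track* is a set $T\subseteq U$, which we identify with its indicator vector. Write $T_t=\{v:v_t\in T\}$. For $x\in[0,1]^U$ and an interval $J$, define
$$\varphi_J(x)=\sum_{t\in J}\sum_{u,v\in V}x_{v,t}\,\bigl|[u\in N_t[v]]-x_{u,t}\bigr|,\qquad \sigma_J(x)=\sum_{\text{steps }t\text{ of }J}\ \sum_{v\in V}|x_{v,t}-x_{v,t+1}|,$$
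and $c_J=\frac12\varphi_J+\frac\lambda2\sigma_J$. We omit $J$ when $J=[1,\ell]$. For a track, $\varphi_J(T)=\sum_{t\in J}\sum_{v\in T_t}|N_t[v]\oplus T_t|$. The cost of a labeling is the sum of $c(T)$ over its label classes $T$.

A *fractional partition* assigns weights $z_T\ge0$ to the tracks such that every node is covered with total weight exactly $1$. Its cost is $\sum_Tz_Tc(T)$.

The function $\varphi_J$ is not convex. We begin by showing that polynomially many convex upper bounds approximate it well. A *run* of $T$ in $J$ is a pair $(v,I)$, where $I$ is a maximal subinterval of $J$ with $v\in T_t$ for all $t\in I$. The *error* of a vertex $p$ on $J$ is $\sum_{t\in J}|N_t[p]\oplus T_t|$.

**Lemma 5.** *Let $q\ge1$ be an integer and $J$ an interval. In time $(n\ell)^{O(q^2)}$ one can list a family $\mathcal G_J$ of functions on $[0,1]^U$ with the following properties.*

1. *Each $g\in\mathcal G_J$ depends only on the layers in $J$. It is an affine function plus a sum of at most $n\ell$ positive parts of affine functions, and $g\ge\varphi_J$.*
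2. *If $T$ has $m\ge1$ runs in $J$ and some vertex has error $M$ on $J$, then some $g\in\mathcal G_J$ satisfies*
$$g(T)\le\varphi_J(T)+\frac{9mM+\varphi_J(T)}{2q}.$$

*Proof.* Fix a vertex $p$. For $u\in V$ and $t\in J$, consider the following affine functions on $[0,1]^U$:
$$e_{u,t}=\bigl|[u\in N_t[p]]-x_{u,t}\bigr|,\qquad F_{u,t}=\sum_{v:\,u\in N_t[v]\oplus N_t[p]}x_{v,t},\qquad n_t=\sum_vx_{v,t}.$$
Then $\varphi_J=\sum_{u,t}\bigl(F_{u,t}+(n_t-2F_{u,t})\,e_{u,t}\bigr)$. Since $0\le e_{u,t}\le1$, every array $(h_{u,t})$ of numbers gives an upper bound
$$g=\sum_{u,t}\Bigl(F_{u,t}+h_{u,t}\,e_{u,t}+(n_t-2F_{u,t}-h_{u,t})^+\Bigr)\ \ge\ \varphi_J .$$

Now evaluate everything at $x=T$, and let $p$ have error $M$. Then $\sum e_{u,t}=M$. The triangle inequality for $\oplus$, applied to each run, gives $\sum F_{u,t}\le\varphi_J(T)+mM$. We construct a good array with a short description.

The number $n_t$ is the number of runs starting no later than $t$ minus the number ending before $t$. Round the first count up and the second down to multiples of $m/q$. This gives $\hat n_t$ with $0\le\hat n_t-n_t\le2m/q$. Both counts are monotone in $t$, so for given $m$ there are at most $(\ell+1)^{2q}$ possible sequences $\hat n$.

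Each run contributes $0$ or $1$ to $F_{u,t}$. Sample $q^2$ runs uniformly and independently, and let $\hat F_{u,t}$ be $m/q^2$ times their total contribution. This estimate has mean $F_{u,t}$ and variance at most $mF_{u,t}/q^2$.

Put $h_{u,t}=\hat n_t-2\hat F_{u,t}+2m/q$ and $\Delta_{u,t}=h_{u,t}-(n_t-2F_{u,t})$. Then
$$g(T)-\varphi_J(T)=\sum_{u,t}\bigl(\Delta_{u,t}\,e_{u,t}+(-\Delta_{u,t})^+\bigr).$$
We have $\mathbb E\,\Delta_{u,t}\le4m/q$. Using $(y-a)^+\le y^2/(4a)$ for $a>0$, we also have
$$\mathbb E(-\Delta_{u,t})^+\le2\,\mathbb E\bigl(\hat F_{u,t}-F_{u,t}-m/q\bigr)^+\le\frac{F_{u,t}}{2q}.$$
Summing shows that some sample satisfies (2). We obtain $\mathcal G_J$ by enumerating $p$, $m\le n\ell$, $\hat n$, and all lists of $q^2$ pairs (vertex, interval). ∎

Lemma 5 needs a vertex of small error. A long-lived cluster need not have one, since its members may all be replaced over time. We therefore cut tracks into pieces.

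**Lemma 6.** *For every fixed integer $q\ge1$, a fractional partition of cost at most $(1+9/q)\,\mathrm{OPT}$ can be computed in polynomial time. It has at most $n\ell$ tracks of positive weight.*

*Proof.* Let $T$ be a label class of an optimal labeling. We may assume that the layers meeting $T$ form an interval, since splitting $T$ at an empty layer is free. A vertex *spans* an interval $J$ if it lies in $T_t$ for all $t\in J$.

*Blocks.* Partition the layers meeting $T$ into *blocks* from left to right. The next block is the longest interval, starting at the first uncovered layer, that is spanned by a vertex of error at most $\lambda$. If there is no such interval, the block is a single layer.

Consider a block $J$ with $m$ runs. Let $M$ be the least error of a vertex spanning $J$. Each run that covers all of $J$ contributes at least $M$ to $\varphi_J(T)$. There are at most $\sigma_J(T)$ other runs, and they occur only if $J$ has at least two layers, in which case $M\le\lambda$. Thus $mM\le2c_J(T)$. By Lemma 5, some $g_J\in\mathcal G_J$ satisfies
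$$\tfrac12g_J(T)\le\tfrac12\varphi_J(T)+5c_J(T)/q. \tag{1}$$

*Pieces.* Cutting $T$ in two after a block $J=[i,j]$ other than the last raises its cost by $\lambda|T_j\cap T_{j+1}|$. A vertex of $T_j\cap T_{j+1}$ either does not span $J$, or spans $[i,j+1]$ with error greater than $\lambda$. The increase is therefore at most $\lambda\sigma_J(T)+\varphi_{[i,j+1]}(T)$.

Over all blocks, these bounds add up to at most $4c(T)$. Cut after every $q$-th block, using the best of the $q$ offsets. This gives pieces of at most $q$ blocks each, with total cost at most $(1+4/q)c(T)$.

*The linear program.* A *template* $\gamma$ consists of at most $q$ consecutive intervals $J$ and a function $g_J\in\mathcal G_J$ for each of them. There are $(n\ell)^{O(q^3)}$ templates. For $x\in[0,1]^U$ vanishing outside these intervals, put
$$g_\gamma(x)=\tfrac12\sum_Jg_J(x)+\tfrac\lambda2\sigma(x)\ \ge\ c(x).$$
Minimize $\sum_\gamma z_\gamma g_\gamma(x^\gamma)$ over weights $z_\gamma\ge0$ and such vectors $x^\gamma$, subject to $\sum_\gamma z_\gamma x^\gamma=\mathbf 1$. In the variables $z_\gamma$ and $z_\gamma x^\gamma$ this is a linear program of polynomial size, with auxiliary variables for positive parts and absolute values.

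The pieces of all optimal label classes give a feasible solution: let $z_\gamma$ count the pieces with template $\gamma$, and let $x^\gamma$ be their average. By convexity and (1), its value is at most $(1+9/q)\,\mathrm{OPT}$.

*Making the vectors integral.* We now have weighted vectors that sum to $\mathbf 1$ and whose weighted $c$-value is at most $(1+9/q)\,\mathrm{OPT}$. Process the vertices $v$ one by one. In each vector, replace all $x_{v,t}$ by $[x_{v,t}\ge\theta]$ for one uniformly random $\theta\in(0,1]$, and split the weight among the at most $\ell+1$ outcomes.

This preserves the averages of $x$ and $\sigma(x)$. It does not increase the average of $\varphi(x)$: the terms $x_{v,t}(1-x_{v,t})$ become zero, and all other terms are affine in the coordinates of $v$.

After each vertex, reoptimize the weights subject to the $n\ell$ covering equations, and take a basic optimal solution. It has at most $n\ell$ nonzero weights, each of polynomial length. At the end all vectors are tracks. ∎

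Fix the fractional partition $z$ from Lemma 6, and let $L$ be its cost. Let $\rho(a,b)$ be the total weight of the tracks containing $a$ but not $b$. Since every node is covered with weight $1$, this is a pseudometric with values in $[0,1]$, and
$$L=\sum_t\mathrm{ed}_t(\rho)+\lambda\sum_t\mathrm{mv}_t(\rho).$$

We use the notions of Section 3 for this $\rho$. Call a trip $(w,J)$ *light* if the degrees of $w$ in the interior layers of $J$ sum to at most $\lambda/5000$. By greedy interval scheduling, compute a largest independent family $\mathcal T$ of light trips. Put
$$\nu=|\mathcal T|,\qquad\kappa=\sum_t\kappa_t,\qquad\xi=\kappa+\lambda\nu/8 .$$
The first rounding is good when $\xi$ is small, and the second is good when $\xi$ is large.

**Lemma 7.** *For every choice of steps, the Window Rule gives a labeling of cost at most $2\cdot10^6\,\xi$.*

*Proof.* Call a pair $(v,I)$ *heavy* if the values $\kappa(v_t)$ over the interior layers of $I$ sum to at least $\lambda/25000$. An independent family has at most $K=50000\,\kappa/\lambda$ heavy members.

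Apply Lemma 3 to the busy gaps that are not heavy. Let $(w,J)$ be a resulting trip, and let $(v,I)$ be its gap. In an interior layer $t$ of $J$, the node $v_t$ is not firm. By Lemma 1, the degree of $w$ in that layer is at most
$$|Q(w_t)|+\kappa(w_t)\ \le\ |H(v_t)|+\kappa(w_t)\ \le\ 4\kappa(v_t)+\kappa(w_t).$$
So each resulting trip is light or heavy, and there are at most $\nu+K$ of them.

Hence there are at most $17(\nu+K)+K$ busy gaps in total. Each causes at most two moves. With Lemma 4, the cost is at most $7\kappa+34\lambda\nu+36\lambda K\le2\cdot10^6\,\xi$. ∎

The second rounding uses exponential clocks and takes shortcuts along the light trips.

**Clock Rule.** Give each track $T$ of positive weight an independent exponential clock of rate $z_T$. Let $f_0(a)$ be the track with the earliest clock among those containing $a$.

Start from the labeling $f_0$. For each trip $(v,[i,j])\in\mathcal T$, put $A=f_0(v_i)$ and $B=f_0(v_j)$. Relabel each interior node $v_t$ with the first applicable option:

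1. $A$, if $v_i,\dots,v_t\in A$;
2. $B$, if $v_t,\dots,v_j\in B$;
3. a label private to $v$.

Since $\mathcal T$ is independent, no end of a trip is relabeled.

**Lemma 8.** *The Clock Rule has expected cost at most $2L-\xi/625$. A labeling of at most this cost can be found in deterministic polynomial time.*

*Proof.* Consider two nodes $a,b$ at distance $\delta$. The tracks containing at least one of them have total weight $1+\delta$. A track $T$ containing both is thus chosen by $f_0$ for both with probability $z_T/(1+\delta)$. In particular,
$$\Pr[f_0(a)\ne f_0(b)]=\frac{2\delta}{1+\delta}\le2\delta-\delta^2. \tag{2}$$

*Moves.* Outside the trips of $\mathcal T$, inequality (2) applies. Now fix $(v,[i,j])\in\mathcal T$. Write $\delta=\rho(v_i,v_j)>r$ and $\delta_t=\rho(v_t,v_{t+1})$, and let $\mu=\sum_{i\le t<j}\delta_t$.

A track is *full* if it contains $v_i,\dots,v_j$. Let $1-y$ be the total weight of the full tracks. Let $\mathcal E$ be the event that neither $A$ nor $B$ is full and no interior node of the trip gets the private label. If $A$ and $B$ are both full, then $A=B$. Checking the remaining cases shows that the number of moves of $v$ during the trip is at most
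$$[A\text{ is not full}]+[B\text{ is not full}]-[\mathcal E].$$
This has expectation $2y-\Pr[\mathcal E]$.

Define two sequences, indexed by the steps $t$ of the trip.

- Let $p_t$ be the weight of the tracks that contain $v_i,\dots,v_t$ but neither $v_{t+1}$ nor $v_j$.
- Let $p'_t$ be the weight of the tracks that contain $v_{t+1},\dots,v_j$ but not $v_t$.

Then $p_t,p'_t\le\delta_t$, $\sum p_t=\delta$, and $\sum p'_t=y\le\mu$.

Take a track $T$ counted in $p_t$ and a track $T'$ counted in $p'_s$, where $s\le t$. With probability $z_Tz_{T'}/(1+\delta)$, the track $T$ is the earliest one containing $v_i$ or $v_j$, and $T'$ is the earliest one containing $v_j$. Then $A=T$, $B=T'$, and $\mathcal E$ holds. Moreover,
$$\sum_{s\le t}p'_s\ \ge\ \sum_{s\le t}\delta_s-(\mu-y)\ \ge\ \sum_{s\le t}p_s-(\mu-y).$$
Therefore
$$\Pr[\mathcal E]\ \ge\ \frac12\sum_tp_t\sum_{s\le t}p'_s\ \ge\ \frac{\delta^2}4-\frac{\mu-y}2 .$$
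So the expected number of moves during the trip is at most $2\mu-r^2/4$.

*Insertions.* A node receives only its private label or a track containing it. We claim that it receives a given track $T$ with probability at most $\frac32z_T$. This is clear for nodes that are not relabeled.

Consider an interior node of a trip, with $\delta$ as above. If $T$ is not full, it qualifies for at most one of options 1 and 2, so the probability is at most $z_T$. If $T$ is full, the probability is at most
$$\Pr[A=T\text{ or }B=T]=2z_T-\frac{z_T}{1+\delta}\le\tfrac32z_T .$$

The price $\pi$ of a non-edge is the weight of the tracks containing both of its nodes. Hence it is inserted with probability at most $2\pi-\pi/2\le2\pi-\pi^2$.

*Deletions.* At most $\lambda\nu/5000$ edges have a relabeled endpoint, because the trips are light. By (2), any other edge of price $\pi$ is deleted with probability at most $2\pi-\pi^2$.

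Each costly pair has $\pi^2\ge r^2$. The expected cost is therefore at most
$$2L-r^2\kappa-\lambda\nu\Bigl(\frac{r^2}4-\frac1{5000}\Bigr)=2L-\frac{\xi}{625}.$$

To derandomize, reveal the order of the clocks one track at a time. Whether a given pair is edited in a given layer, or a given vertex moves at a given step, depends on $f_0$ at no more than four nodes. Among any set of unrevealed tracks, the earliest is distributed in proportion to the weights. A recursion of depth four thus computes each conditional expectation in polynomial time. We always continue with a track that does not increase the expected cost. ∎

*Proof of Theorem 2.* Use Lemma 6 with $q=10^{11}$, and return the better of the two roundings. If $\xi\le9\cdot10^{-7}L$, then Lemma 7 gives cost at most $1.8L$. Otherwise Lemma 8 gives cost at most $(2-1.44\cdot10^{-9})L$. Since $L\le(1+10^{-10})\,\mathrm{OPT}$, the theorem follows. ∎

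## 5 Online Temporal Correlation Clustering

In this section the layers arrive one at a time, and layer $t$ must be labeled before $G_{t+1}$ is revealed. The input is fixed in advance, and OPT is still the offline optimum.

**Theorem 3.** *TCC has a randomized online algorithm with expected cost at most $20\,\mathrm{OPT}+4\lambda n$. Its time per layer is polynomial in $n$ and $1/\lambda$.*

The algorithm maintains a labeled clustering $A$, which initially consists of singletons. Write $A(v)$ for the cluster of $v$.

When layer $t$ arrives, the algorithm performs $R=\lceil n^2/(2\lambda)\rceil$ rounds. In each round it selects at most one ordered pair $(v,u)\in V^2$, each pair having probability $1/(2\lambda R)$. It then applies the following rules.

**Pivot Rule.** If $u=v$, make $N_t[v]$ a cluster. To do so, give the vertices of $N_t[v]$ the label of $v$, and give $A(v)\setminus N_t[v]$ one fresh label.

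**Eviction Rule.** If $u\in A(v)\setminus N_t[v]$, give $v$ a fresh label of its own.

The output for layer $t$ is the labeling at the start of a uniformly random one of these $R$ rounds. The process itself continues from the end of the last round.

*Charge* each round with $1/R$ times the number of edits of its initial clustering, plus $\lambda$ for every vertex that it relabels. The expected cost of the output is at most the expected total charge.

We compare $A$ with a clustering $O$ through the quantities
$$\Psi=\sum_{B\in A}\Bigl(|B|-\max_{X\in O}|B\cap X|\Bigr),\qquad\Gamma=\sum_{X\in O}\Bigl(|X|-\max_{B\in A}|B\cap X|\Bigr),$$
and the potential $\Phi=\lambda(14\Psi+4\Gamma)$.

**Lemma 9.** *Suppose that $O$ needs $k$ edits in the current layer. In each round, the expected charge plus the expected change of $\Phi$ is at most $20k/R$.*

*Proof.* Write $G(v)=N_t[v]$. For $P,P'\in\{A,G,O\}$, put $\langle P,P'\rangle=\sum_v|P(v)\setminus P'(v)|$. Then $2k=\langle G,O\rangle+\langle O,G\rangle$.

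There are $\langle A,G\rangle$ ordered pairs that trigger an eviction. A pivot at $v$ relabels $|A(v)\oplus G(v)|$ vertices. Hence $R$ times the expected charge is at most
$$\tfrac32\langle A,G\rangle+\langle G,A\rangle\ \le\ \tfrac32\langle A,G\rangle+\langle G,O\rangle+\langle O,A\rangle. \tag{3}$$

*Change of $\Psi$.* Removing vertices from a cluster never increases its term in $\Psi$. So a pivot at $v$ increases $\Psi$ by at most $|G(v)\setminus O(v)|$, and no eviction increases it.

In each cluster of $A$, fix a largest intersection with a cluster of $O$. Evicting a vertex outside this part decreases $\Psi$ by one. The clusters of $A$ contain $\frac12\langle A,G\rangle$ non-edges, and at most $\frac12\langle O,G\rangle$ of them lie inside the fixed parts. Each of the others gives at least one ordered pair that decreases $\Psi$. Summed over all ordered pairs, the change of $\Psi$ is at most
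$$\langle G,O\rangle-\tfrac12\langle A,G\rangle+\tfrac12\langle O,G\rangle. \tag{4}$$

*Change of $\Gamma$.* An eviction increases $\Gamma$ by at most one. Let $\gamma(X)$ be the term of $X$ in $\Gamma$ before the round. After a pivot at $v$, the term of $O(v)$ is at most $|O(v)\setminus G(v)|$. The other terms grow by at most $|G(v)\setminus O(v)|$ in total.

Every pair in $X$ that $A$ separates has an endpoint outside a fixed largest intersection of $X$ with a cluster of $A$. Therefore
$$\sum_v\gamma(O(v))=\sum_X|X|\,\gamma(X)\ \ge\ \tfrac12\langle O,A\rangle .$$
Summed over all ordered pairs, the change of $\Gamma$ is at most
$$\langle A,G\rangle+\langle G,O\rangle+\langle O,G\rangle-\tfrac12\langle O,A\rangle. \tag{5}$$

Each ordered pair has probability $1/(2\lambda R)$. So $R$ times the quantity in the lemma is at most (3) plus seven times (4) plus twice (5). The terms involving $A$ cancel, leaving $10\langle G,O\rangle+\frac{11}2\langle O,G\rangle\le20k$. ∎

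*Proof of Theorem 3.* During layer $t$, let $O$ be the clustering of an optimal labeling in that layer. Moving one vertex in $O$ changes each of $\Psi$ and $\Gamma$ by at most one. So each move of the optimum raises $\Phi$ by at most $18\lambda$. Initially $\Phi\le4\lambda n$, and $\Phi$ is never negative. Summing Lemma 9 over all rounds proves the theorem. ∎

The additive term disappears if the algorithm and the optimum start from a common clustering, since then $\Phi=0$ initially.

## 6 Conclusion

Exact temporal clustering is hard already for two layers. Yet the interaction between arbitrarily many layers can be handled at a constant-factor loss, both for individual budgets and for the total cost, and in the latter case also online.

The main remaining question is whether time makes approximation harder at all. The static ratio is now just below $4/3$ [4], while ours is just below $2$. It would also be useful to have a deterministic online algorithm that runs in polynomial time, and to know whether the move budget in Theorem 1 can be exceeded by only a factor $1+\varepsilon$.

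## References

[1] N. Ailon, M. Charikar, and A. Newman. Aggregating inconsistent information: Ranking and clustering. *J. ACM* 55(5), 2008.

[2] H.-C. An, A. Norouzi-Fard, and O. Svensson. Dynamic facility location via exponential clocks. *ACM Trans. Algorithms* 13(2), 2017.

[3] S. Arora, D. Karger, and M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. *J. Comput. Syst. Sci.* 58(1), 1999.

[4] S. Azizeddin and E. Kipouridis. Correlation clustering beyond the integrality gap of the cluster LP. arXiv:2612.40007.

[5] B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41(1), 1994.

[6] N. Bansal, A. Blum, and S. Chawla. Correlation clustering. *Machine Learning* 56, 2004.

[7] N. Cao, V. Cohen-Addad, E. Lee, S. Li, A. Newman, and L. Vogl. Understanding the cluster linear program for correlation clustering. *STOC*, 2024.

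[8] N. Cao et al. Static to dynamic correlation clustering. arXiv:2504.12060.

[9] M. Charikar, V. Guruswami, and A. Wirth. Clustering with qualitative information. *J. Comput. Syst. Sci.* 71(3), 2005.

[10] J. Chen, H. Molter, M. Sorge, and O. Suchý. Cluster editing for multi-layer and temporal graphs. arXiv:1709.09100; extended abstract in *ISAAC*, 2018.

[11] C. Coester, Y. Huang, and M. Mitzenmacher. Competitive online clustering with movement cost. arXiv:2610.22824.

[12] V. Cohen-Addad, E. Lee, S. Li, and A. Newman. Handling correlated rounding error via preclustering: A 1.73-approximation for correlation clustering. *FOCS*, 2023.

[13] E. D. Demaine, D. Emanuel, A. Fiat, and N. Immorlica. Correlation clustering in general weighted graphs. *Theor. Comput. Sci.* 361, 2006.

[14] S. van Dongen. Performance criteria for graph clustering and Markov cluster experiments. CWI Report INS-R0012, 2000.

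[15] D. García-Soriano and A. Schohn. Approximate dual separation for the cluster LP: a 1.387-approximation for correlation clustering. arXiv:2607.27829.

[16] S. Khot. On the power of unique 2-prover 1-round games. *STOC*, 2002.

[17] S. Khot and O. Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. *J. Comput. Syst. Sci.* 74(3), 2008. (The conjecture assumed there is that of [16].)

[18] J. Kleinberg and É. Tardos. Approximation algorithms for classification problems with pairwise relationships: Metric labeling and Markov random fields. *J. ACM* 49(5), 2002.

[19] J. Luo, H. Molter, A. Nichterlein, and R. Niedermeier. Parameterized dynamic cluster editing. arXiv:1810.06625; extended abstract in *FSTTCS*, 2018.

[20] C. Mathieu, O. Sankur, and W. Schudy. Online correlation clustering. *STACS*, 2010.

[21] A. Miyauchi, F. Adriaens, F. Bonchi, and N. Tatti. Multilayer correlation clustering. Preprint, 2024.

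[22] C. Tantipathananandh and T. Y. Berger-Wolf. Constant-factor approximation algorithms for identifying dynamic communities. *KDD*, 2009.

[23] C. Tantipathananandh and T. Y. Berger-Wolf. Finding communities in dynamic social networks. *ICDM*, 2011.

[24] J. Westbrook. Randomized algorithms for multiprocessor page migration. *SIAM J. Comput.* 23(5), 1994.
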